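# A short proof that sparse random matrices have simple spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luh and Vu proved that a sparse symmetric random matrix with subgaussian entries and density $p\ge n^{-1+\delta}$ has simple spectrum with probability at least $1-\exp(-(np)^{1/128})$. We give a short, self-contained proof by double counting, with no nets, norm estimates or inverse Littlewood–Offord theorems. It gives failure probability $\exp(-c\sqrt{np})$ for all $p\ge C(\log n)^2/n$. The same argument covers random graphs and arbitrary deterministic shifts.

## 1. Introduction

A real symmetric matrix has *simple spectrum* if it has no repeated eigenvalue. Let $M_n$ be the symmetric matrix with entries $b_{ij}\xi_{ij}$ for $1\le i\le j\le n$. Here all the variables are independent and the $b_{ij}$ are Bernoulli$(p)$. The $\xi_{ij}$ are copies of a variable $\xi$ with mean $0$, variance $1$ and subgaussian moment at most $B$.

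**Theorem** (Luh–Vu [7, Theorem 2.1]). *Fix $0<\delta\le1$ and $B$. If $n$ is large and $p\ge n^{-1+\delta}$, then $M_n$ has simple spectrum with probability at least $1-\exp(-(np)^{1/128})$.*

The requirement that $n$ be large is implicit in [7].

### Previous results

For dense matrices, Tao and Vu [10] bounded the probability of a repeated eigenvalue by $n^{-A}$ for every fixed $A$, using inverse Littlewood–Offord theory. For subgaussian entries, Nguyen, Tao and Vu [8] improved this to $\exp(-n^c)$. Campos, Jenssen, Michelen and Sahasrabudhe [1] then obtained the optimal form $e^{-cn}$. Luh, Vogel and Yu [6] obtained $\exp(-n^{2/15})$ while allowing a deterministic shift of norm at most $\exp(n^{1/16})$.

For sparse matrices, the best result I know is due to Lopatto and Luh [5]. For fixed $\nu>0$ and $p\ge C(\log n)^{7+\nu}/n$, they bound the probability by $\exp(-\frac12(np)^{1/(7+\nu)})$.

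The two proofs that I know in the sparse case, [7] and [5], follow the same plan. They need:

- an operator norm bound;
- a decomposition of the sphere into compressible, dominated and incompressible vectors;
- small-ball estimates in terms of a regularized least common denominator;
- nets for the level sets of that quantity and for the eigenvalue;
- further modifications for adjacency matrices.

### What is new

We use none of these tools. Beyond elementary probability and linear algebra, we need only the Fourier formula for the atoms of a distribution.

**Theorem 1.** *Let $x$ be any real random variable, let $x'$ be an independent copy, and put $\alpha=\mathbb P(x\ne x')$. Let $M=F+X$, where $F$ is any fixed real symmetric $n\times n$ matrix, and $X$ is symmetric with zero diagonal and independent copies of $x$ above the diagonal. Then*
$$\mathbb P(M\text{ has a repeated eigenvalue})\le 10\,n^2\exp\!\big(-\sqrt{\alpha n}/80\big).$$

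A random diagonal independent of $X$ is also allowed, since we can condition on it and absorb it into $F$.

**Corollary 2.**

(a) *If $p\ge C(\log n)^2/n$, then $M_n$ has simple spectrum with probability at least $1-\exp(-c\sqrt{np})$. Here $C,c>0$ depend only on an upper bound $K$ for $\mathbb E\xi^4$.*

(b) *The same holds for the adjacency matrix of $G(n,p)$, with absolute constants, when $p$ is replaced by $\min(p,1-p)$ in both the hypothesis and the bound.*

*Proof.* For (a), take $x=b_{12}\xi_{12}$. Then $\mathbb E(x-x')^2=2p$ and $\mathbb E(x-x')^4\le 2Kp+6p^2\le 8Kp$. Cauchy–Schwarz gives
$$\alpha\ge \frac{(2p)^2}{8Kp}=\frac p{2K}.$$
For (b), we have $\alpha=2p(1-p)\ge\min(p,1-p)$. In both cases, taking $C$ large absorbs the factor $10n^2$ in Theorem 1. ∎

Part (a) contains the Luh–Vu theorem. Indeed, $K$ is bounded in terms of $B$. For large $n$, the assumption $np\ge n^\delta$ then gives both $np\ge C(\log n)^2$ and $c\sqrt{np}\ge(np)^{1/128}$.

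Part (b) likewise gives their result for graphs [7, Theorem 2.2]. The bound there has to be read with $\min(p,1-p)$ in place of $p$. With probability at least $p^{3n}$, three given vertices are adjacent to all other vertices, and then $-1$ is a repeated eigenvalue.

We do not obtain the bounds on eigenvalue gaps proved in [5], or the range $p\ge C\log n/n$ conjectured in [7]. For a fixed subgaussian entry distribution, the bound of [1] is stronger than ours.

### The idea and its sources

As in [10], it suffices to show that an eigenvector $v$ of $M$ is rarely *rich*. This means that its inner product with an independent random row rarely has a large atom.

For fixed $u$ and $\lambda$, exposing the rows one at a time bounds $\mathbb P(Mu=\lambda u)$ by a product $R(u)$ of atom probabilities. Instead of summing such bounds over a net, we take the kernel $V$ of an independent random triangular matrix. It has small dimension, yet it contains a given rich vector $u$ with probability much larger than $R(u)$. We then count the event $v\in V$ in two ways.

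The comparison with a lazier random walk in Lemma 3 is a version of the method of Halász [2] and Kahn, Komlós and Szemerédi [3]. Using lazy random vectors to count structured subspaces goes back to [3]; see also [9]. Liang, Yu and Yu [4] recently used auxiliary lazy matrices to bound the corank of dense symmetric matrices, a problem in which the eigenvalue is fixed in advance. The new steps here are Lemma 4, which treats all eigenvalues at once, and Lemma 5, which treats sparse and non-sparse vectors at once.

## 2. Notation

We may assume $\alpha>0$. Put
$$q=\frac\alpha4,\qquad L=\frac{\sqrt{\alpha n}}{80}=\frac{\sqrt{qn}}{40},\qquad \eta=e^{-L}.$$
Let $y$ be the product of $x-x'$ and an independent Bernoulli$(1/4)$ variable, so that $\mathbb P(y\ne0)=q\le 1/4$. Let $z$ have the law of $y$ conditioned on $y\ne0$. We write $x_k,y_k,z_k$ for independent copies of these variables.

For $u\in\mathbb R^n$ and $0\le j\le n$, define
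$$\rho_j(u)=\sup_{a\in\mathbb R}\mathbb P\Big(\sum_{k>j}x_ku_k=a\Big),\qquad r_j(u)=\mathbb P\Big(\sum_{k>j}y_ku_k=0\Big),$$
and put
$$R(u)=\prod_{j=1}^n\rho_j(u).$$
We omit $u$ when it is clear. Note that $r_j>0$ and $r_n=1$. Conditioning on one summand shows that $\rho_0\le\rho_1\le\dots\le\rho_n=1$. Call $u$ **rich** if $u\ne0$ and $\rho_0(u)\ge\eta$.

Throughout, $v=v(M)$ denotes an eigenvector of $M$, chosen in any measurable way. An expression containing an indicator is understood to be zero when the indicator vanishes.

## 3. Three lemmas

The first lemma says that the lazy walk is more concentrated than the original one.

**Lemma 3.** *Fix $u$ and $j$. Let $S=\sum_{k>j}y_ku_k$ and $f(a)=\mathbb P(S=a)$. Then $f(a)\le f(0)=r_j$ for all $a$, and*
$$\rho_j\le r_j\,e^{-(1-r_j)/24}.$$

*Proof.* Write $\operatorname{Av}$ for the mean $\lim_{T\to\infty}\frac1{2T}\int_{-T}^T(\cdot)\,dt$. Since $\operatorname{Av}e^{ist}=\mathbf 1\{s=0\}$, Fubini's theorem and bounded convergence give
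$$\mathbb P(W=a)=\operatorname{Av}\big(e^{-iat}\,\mathbb Ee^{itW}\big)$$
for every real random variable $W$.

Let $\varphi$ be the characteristic function of $x$. That of $y$ is $\psi=(3+|\varphi|^2)/4$, and $\psi\ge|\varphi|^{1/2}$ by the AM–GM inequality. So $S$ has the positive characteristic function $\Psi(t)=\prod_{k>j}\psi(u_kt)$, and $\prod_{k>j}|\varphi(u_kt)|\le\Psi(t)^2$. If $S'$ is an independent copy of $S$, it follows that
$$\rho_j\le\operatorname{Av}\Psi^2=\mathbb P(S=S')=\mathbb Ef(S).\tag{1}$$

Next, put
$$g(a)=1-\frac{f(a)}{f(0)}=\frac{\operatorname{Av}\big((1-\cos at)\Psi(t)\big)}{f(0)}.$$
Then $g\ge0$, which is the first claim. Since $1-\cos\theta=\frac12|1-e^{i\theta}|^2$, the triangle inequality also gives
$$g(a+b)\le2g(a)+2g(b).$$

The set $A=\{a:g(a)\le1/8\}$ is symmetric and contains $0$. It is finite, because each of its points has mass at least $\frac78f(0)$. The map
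$$a\mapsto a+\operatorname{sgn}(a)\max A$$
sends $A\setminus\{0\}$ injectively into the complement of $A$. The image of $a$ has $g\le1/2$, so it has mass at least $f(0)/2\ge f(a)/2$. Hence
$$1-r_j=\mathbb P(S\in A\setminus\{0\})+\mathbb P(S\notin A)\le3\,\mathbb P(S\notin A)\le24\,\mathbb Eg(S).$$
By (1), $\rho_j\le r_j(1-\mathbb Eg(S))\le r_je^{-(1-r_j)/24}$. ∎

The second lemma says that a fixed subspace of small dimension rarely contains a rich eigenvector.

**Lemma 4.** *For every fixed subspace $V\subseteq\mathbb R^n$,*
$$\mathbb E\left[\mathbf 1\{v\in V,\ v\text{ rich}\}\,\frac{\eta^{4\dim V}}{R(v)}\right]\le(1+\eta)^n.$$

*Proof.* Expose the rows of $M$ in order, and consider the decreasing subspaces
$$U_j=\{(u,w)\in V\times V:\ (Mu)_k=w_k\text{ for all }k\le j\},\qquad 0\le j\le n.$$
The space $U_j$ is determined by the first $j$ rows. Call step $j$ a *drop* if $U_j\ne U_{j-1}$. There are at most $2\dim V$ drops.

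Fix the first $j-1$ rows. The remaining randomness in row $j$ consists of the independent entries $X_{jk}$ with $k>j$. Let $\pi_j$ be the probability, over these entries, that step $j$ is not a drop. If there is no drop, then every $(u,w)\in U_{j-1}$ satisfies $(Mu)_j=w_j$. Therefore
$$\pi_j\le\rho_j(u)\qquad\text{for all }(u,w)\in U_{j-1}.\tag{2}$$
This holds for all such pairs simultaneously, so we may apply it to a pair chosen after all of $M$ is exposed.

Set $Z_j=\eta$ if step $j$ is a drop, and $Z_j=1/\pi_j$ otherwise. In the latter case $\pi_j>0$ almost surely. Given the first $j-1$ rows, $Z_j$ has expectation at most $1+\eta$. Hence
$$\mathbb E\prod_{j=1}^nZ_j\le(1+\eta)^n.$$

Suppose now that $v$ is rich and lies in $V$, and let $\lambda$ be its eigenvalue. Then $(v,\lambda v)$ lies in every $U_j$. At a step that is not a drop, (2) gives $Z_j\ge1/\rho_j(v)$. At a drop, $Z_j=\eta\ge\eta^2/\rho_j(v)$, because $\rho_j(v)\ge\rho_0(v)\ge\eta$. Thus $\prod_jZ_j\ge\eta^{4\dim V}/R(v)$, and the lemma follows. ∎

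The third lemma constructs a random subspace that often contains any given vector.

**Lemma 5.** *There is a random subspace $V\subseteq\mathbb R^n$ such that, for every fixed $u\in\mathbb R^n$,*
$$\mathbb E\big[\mathbf 1\{u\in V\}\,\eta^{4\dim V}\big]\ge(1-\eta)^n\,r_0^{\,5L/q}\prod_{j=1}^nr_j.$$
*Moreover, $r_0\le r_1\le\dots\le r_n$.*

*Proof.* Let $V$ be the kernel of an upper triangular $n\times n$ matrix with independent rows, chosen as follows. With probability $\eta$, row $j$ is zero. Otherwise it is distributed as
$$(0,\dots,0,z_j,y_{j+1},\dots,y_n).$$
Since $z_j\ne0$, the nonzero rows are linearly independent, so $\dim V$ is the number of zero rows.

By the first claim of Lemma 3, there is $d_j\in[0,1]$ with
$$\mathbb P\Big(z_ju_j+\sum_{k>j}y_ku_k=0\Big)=(1-d_j)\,r_j.$$
The expectation in the lemma factors over the rows and equals
$$\prod_{j=1}^n\big(\eta^5+(1-\eta)(1-d_j)r_j\big).$$
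The $j$th factor is at least
$$(1-\eta)\,r_j\,(d_j\eta^5+1-d_j)\ \ge\ (1-\eta)\,r_j\,\eta^{5d_j},$$
where the last step is the weighted AM–GM inequality.

Finally, conditioning on whether $y_j=0$ gives
$$r_{j-1}=(1-q)r_j+q(1-d_j)r_j=(1-qd_j)\,r_j.$$
This proves the monotonicity. Since $r_n=1$, it also gives $r_0\le\exp(-q\sum_jd_j)$. Therefore
$$\prod_j\eta^{5d_j}=\exp\Big(-5L\sum_jd_j\Big)\ge r_0^{\,5L/q}.\qquad∎$$

## 4. The double count

**Proposition 6.** *If $\eta\le1/(2n)$, then $\mathbb E\rho_0(v)\le9\eta$.*

*Proof.* The hypothesis gives $\sqrt n/80\ge L\ge\log(2n)$, so $n\ge2$ and $L\ge1$. Let $h=\lfloor n/2\rfloor\ge n/3$. Let $\mathcal H$ be the set of rich vectors $u$ with
$$1-r_h(u)\ge\tfrac12\big(1-r_0(u)\big).$$

*Step 1: if $u$ is rich, then $u$ or its reversal $\bar u=(u_n,\dots,u_1)$ lies in $\mathcal H$.* Reversal preserves $\rho_0$ and $r_0$. If $\sum_ky_ku_k\ne0$, then the sum over $k\le n-h$ or the sum over $k>n-h$ is nonzero. Since $r_{n-h}(u)\ge r_h(u)$, this gives
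$$1-r_0(u)\le\big(1-r_h(\bar u)\big)+\big(1-r_h(u)\big),$$
which proves the claim.

*Step 2: on $\mathcal H$, the gain in Lemma 3 exceeds the loss in Lemma 5.* Fix $u\in\mathcal H$ and put $s=1-r_0$. Some coordinate of $u$ is nonzero and every atom of $y$ has mass at most $1-q$, so $s\ge q$.

For $1\le j\le h$ we have $1-r_j\ge s/2$. Lemma 3 therefore gives
$$\frac1{R(u)}\prod_{j=1}^nr_j\ge e^{hs/48}\ge e^{ns/144}.\tag{3}$$

Next, $\log(1/r_0)\le2Ls$. If $s\le1/2$, this follows from $-\log(1-s)\le2s$. If $s>1/2$, it follows from $r_0\ge\rho_0\ge e^{-L}$. Since $L^2=qn/1600$, we get
$$r_0^{\,5L/q}\ge e^{-10L^2s/q}=e^{-ns/160}.\tag{4}$$

Let $V$ be the random subspace of Lemma 5, taken independent of $M$. Combining that lemma with (3), (4) and $(1-\eta)^n\ge1/2$ gives
$$\mathbb E_V\left[\mathbf 1\{u\in V\}\frac{\eta^{4\dim V}}{R(u)}\right]\ge\frac12e^{ns/1440}\ge\frac12e^{L^2}\ge\frac1{2\eta}.\tag{5}$$

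*Step 3: count in two ways.* By Fubini's theorem,
$$\frac{\mathbb P(v\in\mathcal H)}{2\eta}\ \le\ \mathbb E_{M,V}\left[\mathbf 1\{v\in V\cap\mathcal H\}\frac{\eta^{4\dim V}}{R(v)}\right]\ \le\ (1+\eta)^n\le2.$$
For the first inequality we fix $M$ and use (5). For the second we fix $V$ and use Lemma 4. Hence $\mathbb P(v\in\mathcal H)\le4\eta$.

Reversing the order of the rows and columns of $M$ gives a matrix of the same form, with eigenvector $\bar v$. So $\mathbb P(\bar v\in\mathcal H)\le4\eta$ as well. By Step 1, $v$ is rich with probability at most $8\eta$. Therefore $\mathbb E\rho_0(v)\le\eta+8\eta$. ∎

## 5. Proof of Theorem 1

This last step is the reduction of Tao and Vu [10]. The theorem is trivial for $1\times1$ matrices. To keep the notation above, let $M$ now have size $n+1$ with $n\ge1$, and keep $\eta=\exp(-\sqrt{\alpha n}/80)$. We show that
$$\mathbb P(M\text{ has a repeated eigenvalue})\le9n(n+1)\eta.\tag{6}$$
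This suffices, because $\sqrt{\alpha(n+1)}\le\sqrt{\alpha n}+1$ and $9e^{1/80}<10$. We may assume $\eta\le1/(2n)$, since otherwise (6) is trivial.

For each $k$, let $M^{(k)}$ be $M$ with row and column $k$ deleted. Let $c^{(k)}$ be column $k$ of $M$ with its $k$th entry deleted. Choose an eigenbasis $v^{k,1},\dots,v^{k,n}$ of $M^{(k)}$ as a measurable function of $M^{(k)}$ alone.

The vector $c^{(k)}$ is independent of $M^{(k)}$, and it is a fixed vector plus a vector of independent copies of $x$. Proposition 6, applied to $M^{(k)}$, therefore gives
$$\mathbb P\big(v^{k,l}\cdot c^{(k)}=0\big)\le\mathbb E\rho_0(v^{k,l})\le9\eta\qquad\text{for all }k,l.\tag{7}$$

Suppose that $\lambda$ is a repeated eigenvalue of $M$. Take an eigenvector $w$ for $\lambda$ and an index $k$ with $w_k\ne0$. The eigenspace has dimension at least two, so it also contains a nonzero vector whose $k$th coordinate vanishes. Thus $\lambda$ is an eigenvalue of $M^{(k)}$, and $M^{(k)}v^{k,l}=\lambda v^{k,l}$ for some $l$.

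Let $w'$ be $w$ with its $k$th coordinate deleted. The equation $Mw=\lambda w$ gives
$$(M^{(k)}-\lambda I)\,w'+w_k\,c^{(k)}=0.$$
Taking the inner product with $v^{k,l}$ yields $v^{k,l}\cdot c^{(k)}=0$. A union bound over the $n(n+1)$ events in (7) proves (6). ∎
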